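\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\FF{{\mathbb F}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fr{{\mathfrak r}}

\begin{document}

\title{Packing Subgroups beyond Nilpotent-by-Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finitely generated, virtually polycyclic-by-metabelian group of finite rank, for instance a solvable Baumslag--Solitar group. We prove that all subgroups of a countable nilpotent-by-$Q$ group have bounded packing, and that $Q$ has bounded packing in every countable solvable group containing it. Sardar proved both statements for polycyclic $Q$, using a separability property which fails in our setting. For virtually torsion-free $Q$ we show that the hypothesis of finite rank is also necessary.
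\end{abstract}

\maketitle

\section{Introduction}

A subgroup has bounded packing, in the sense of Hruska and Wise \cite{HW}, if only boundedly many of its cosets can be pairwise within a given distance. They established this for all subgroups of countable virtually nilpotent groups, and asked what happens in solvable groups. Yang \cite{Yang} proved it for separable subgroups, and hence for all subgroups of polycyclic groups. The strongest result we know of for solvable groups is due to Sardar \cite{Sar}: all subgroups of a countable nilpotent-by-polycyclic group have bounded packing, and so do polycyclic subgroups of countable solvable groups. He also found a finitely generated abelian-by-$(\ZZ\wr\ZZ)$ group with a subgroup for which the property fails. (For later results in nonpositive curvature see \cite{Sar2,WW}.) The gap between his theorem and his example suggests the following.

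\smallskip
{\bf Problem.} {\em For which solvable groups $Q$ do all subgroups of all countable nilpotent-by-$Q$ groups have bounded packing?}
\smallskip

A group $Q$ is {\em polycyclic-by-metabelian} if $Q''$ is polycyclic. It has {\em finite rank} if, for some $r$, all its finitely generated subgroups can be generated by $r$ elements. Our main result is the following.

\smallskip
{\bf Theorem \ref{main}} {\em Let $1\to N\to G\to Q\to 1$ be an exact sequence of countable groups. Assume that $N$ is nilpotent and that $Q$ is finitely generated, virtually polycyclic-by-metabelian and of finite rank. Then every subgroup of $G$ has bounded packing.}
\smallskip

Polycyclic $Q$ gives Sardar's theorem. New cases include $Q=BS(1,n)$ for $n\geq2$ and, more generally, all non-polycyclic finitely generated groups of affine maps $x\mapsto ax+b$ of a number field. We also show that a group $Q$ as in the theorem has bounded packing in any countable solvable overgroup (Corollary \ref{over}). In the absence of torsion the rank condition is the exact dividing line.

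\smallskip
{\bf Theorem \ref{sharp}} {\em Let $Q$ be finitely generated, virtually torsion-free and virtually polycyclic-by-metabelian. All subgroups of all countable nilpotent-by-$Q$ groups have bounded packing if and only if $Q$ has finite rank.}
\smallskip

We do not settle the problem for all finitely generated solvable groups of finite rank, nor for the lamplighter groups $(\ZZ/p)\wr\ZZ$.

As in \cite{Sar}, the question reduces to the packing of $H$ in $M\rtimes H$, where $M$ is a finitely generated $\ZZ H$-module. For polycyclic $H$, Sardar shows that $H$ is separable. Already $BS(1,2)$ can instead be a maximal subgroup of infinite index (Proposition \ref{nonsep}). We therefore study large families of close cosets directly. The new part of the argument, Lemmas \ref{ladders}--\ref{key}, shows that such families severely restrict the equivariant valuations on $M$. A compactness argument of Bieri and Strebel \cite{BS} then makes $M$, after localization, finitely generated over a nilpotent subgroup. We finish by adapting methods of Hall \cite{Hall}, Bergman \cite{Ber} and Roseblade \cite{Ros}. Those methods were extended to groups of finite rank by Brookes \cite{Bro}, Tushev \cite{Tus} and Segal \cite{Seg}; we prove the versions that we need.

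\section{Bounded Packing and Cliques}

\begin{defn}(\cite{HW})
Give a countable group $G$ a proper left invariant metric. A subgroup $H$ has bounded packing in $G$ if, for each $D$, the sets of left cosets of $H$ with pairwise distances at most $D$ have bounded size.
\end{defn}

The choice of metric does not matter. We need three facts from Section 2 of \cite{HW}.

\begin{lemma}\label{hw}(\cite{HW}) Let $G$ be countable and $H\leq K\leq G$.
\begin{enumerate}
\item Subgroups of finite index have bounded packing.
\item If $H$ has bounded packing in $K$, and $K$ in $G$, then $H$ has bounded packing in $G$.
\item If $L\leq H$ is normal in $G$, then $H$ has bounded packing in $G$ if and only if $H/L$ has bounded packing in $G/L$.
\end{enumerate}
\end{lemma}

\begin{defn}
Let $M$ be a $\ZZ H$-module and $0\neq s\in M$. An $s$-clique of size $n$ in $H$ is a family $(h_{ij})_{1\leq i<j\leq n}$ of elements of $H$ such that
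$$h_{ij}s+h_{jl}s=h_{il}s\qquad(i<j<l).$$
We say that $H$ has large $s$-cliques if it has $s$-cliques of every size.
\end{defn}

Equivalently, $h_{ij}s=x_j-x_i$ for some points $x_1,\dots,x_n\in M$. The notion is analogous to that of a clique in a difference graph of $S$-units \cite{GHT}. A clique remains a clique if we restrict to a subset of the indices, reverse their order, or multiply all $h_{ij}$ on the left by one element. An $s$-clique is also a $\phi(s)$-clique for any module homomorphism $\phi$ with $\phi(s)\neq0$.

\begin{lemma}\label{ramsey}
\begin{enumerate}
\item If $H$ has large $s$-cliques, so does each subgroup $L$ of finite index.
\item Let $Y\subset M\setminus\{0\}$ be finite. If $M$ has arbitrarily large finite subsets whose nonzero differences lie in $HY$, then $H$ has large $s$-cliques for some $s\in Y$.
\end{enumerate}
\end{lemma}

$Proof:$ Use Ramsey's theorem. For (1), color $i<j$ by the coset $h_{ij}L$ and translate a monochromatic subclique into $L$. For (2), color $i<j$ by an element $s\in Y$ with $x_j-x_i\in Hs$. $\Box$

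\smallskip
The next lemma is a form of Sardar's reduction to split extensions \cite{Sar}.

\begin{lemma}\label{reduce}
Let $G=AH$ be countable with $A$ abelian and normal, and let $M=A/(A\cap H)$. Then $H$ fails to have bounded packing in $G$ if and only if $H$ has large $s$-cliques for some $0\neq s\in M$.
\end{lemma}

$Proof:$ Identify $G/H$ with $M$. Let $Y_D\subset M\setminus\{0\}$ be the finite set of nontrivial cosets which meet the $D$-ball about $1$. Distinct cosets $x,y$ are within distance $D$ exactly when $y-x\in HY_D$. One implication follows from Lemma \ref{ramsey}(2). The other holds because each $s\neq0$ lies in some $Y_D$. $\Box$

\smallskip\noindent
{\bf Admissible Groups}

We call a group {\em minimax} if it has a finite subnormal series with finite, cyclic or quasicyclic factors; see \cite{LR} for background. The number $m(L)$ of infinite factors depends only on the group $L$, and it is additive in extensions. Intersecting a series with a subgroup $K$ shows that $m(K)\leq m(L)$, with equality exactly when $K$ has finite index.

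A torsion abelian minimax group $T$ is the product of a finite group and finitely many quasicyclic groups. So it satisfies the descending chain condition, and each $T[b]=\{a\in T:a^b=1\}$ is finite.

\begin{defn}
A group is admissible if some subgroup $H$ of finite index has an abelian minimax normal subgroup $A$ such that $H/A$ is polycyclic and $H'$ centralizes $A$.
\end{defn}

Admissible groups are minimax. Their subgroups and quotients are admissible.

\begin{lemma}\label{adm}
A finitely generated, virtually polycyclic-by-metabelian group $Q$ of finite rank is admissible.
\end{lemma}

$Proof:$ We use two standard theorems (see \cite{LR}): finitely generated solvable groups of finite rank are minimax, and solvable groups of automorphisms of polycyclic groups are polycyclic.

We may assume that $P=Q''$ is polycyclic. Let $C$ be the centralizer of $P$ in $Q'$. Then $Q'/C$ is polycyclic, and $C'\leq P$ is finitely generated and central in $C$. Commutation embeds $C/Z(C)$ in $\mathrm{Hom}(C,C')$, which is finitely generated since $C$ is minimax. Hence $Q'/Z(C)$ is polycyclic, generated say by the images of $x_1,\dots,x_r$. The maps $a\mapsto[a,x_i]$ are homomorphisms from $Z(C)$ to the finitely generated group $Z(C)\cap P$, and their common kernel is $Z(Q')$. So $Q/Z(Q')$ is polycyclic, and we take $A=Z(Q')$. $\Box$

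\section{Cliques in Admissible Groups}

The goal of this section is Theorem \ref{module}: an admissible group never has large cliques. We write $[x,y]=xyx^{-1}y^{-1}$. The first two lemmas are well known, the second being a form of Hall's generic freeness \cite{Hall}.

\begin{lemma}\label{roots}
Let $k$ be a prime field and $\pi$ a finite set of primes not containing $\mathrm{char}\,k$. Let $\mu\leq\bar k^*$ consist of the roots of unity whose order is a $\pi$-number. There is a finite subgroup $\mu_0\leq\mu$ such that, in any vanishing $k$-linear combination of elements of $\mu$, the terms from each coset of $\mu_0$ add up to zero.
\end{lemma}

$Proof:$ If $k=\QQ$, take $\mu_0$ of order $\prod_{q\in\pi}q$. If $k=\FF_p$, choose a power $r>1$ of $p$ with $r\equiv1\pmod{q^2}$ for all $q\in\pi$, and let $\mu_0=\mu\cap\FF_r$. The $\pi$-part of $r^n-1$ is then $|\mu_0|$ times the $\pi$-part of $n$. In both cases an element $\zeta\in\mu$ of order $n|\mu_0|$ has degree $n$ over $k(\mu_0)$. Thus the coset representatives $1,\zeta,\dots,\zeta^{n-1}$ are independent over $k(\mu_0)$. Every finite subset of $\mu$ lies in such a group $\langle\zeta\rangle$. $\Box$

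\begin{lemma}\label{free}
Let $A$ be a central subgroup of $N$ with $N/A$ polycyclic. Let $\fp$ be a prime ideal of $\ZZ A$ and $D=\ZZ A/\fp$. If $W$ is a finitely generated $\ZZ N$-module killed by $\fp$, then $W[1/f]$ is free over $D[1/f]$ for some $0\neq f\in D$.
\end{lemma}

$Proof:$ Induct on the length of a cyclic series of $N/A$. If $N=A$, take a free $D$-submodule with torsion quotient and let $f$ kill the quotient.

Otherwise let $N=\langle N_1,t\rangle$, where $N_1\lhd N$ is the previous term of the series. Let $W_0$ be a finitely generated $N_1$-submodule generating $W$, and put $W^+=\sum_{i\geq0}t^iW_0$. The ascending filtration
$$0\subset W_0\subset W_0+tW_0\subset\cdots\subset W^+\subset t^{-1}W^+\subset t^{-2}W^+\subset\cdots$$
exhausts $W$. Its factors are $D$-isomorphic to $W_0/(W_0\cap tW^+)$ or to $W_0/X_n$, where $X_n=W_0\cap\sum_{i=1}^nt^{-i}W_0$ and $n\geq0$.

The ring $\mathrm{Frac}(D)\otimes_{\ZZ A}\ZZ N_1$ is Noetherian, being a crossed product of a field and a polycyclic group. So there is $n_0$ such that $X_n/X_{n_0}$ is $D$-torsion for all $n\geq n_0$. By induction, inverting one element $f$ makes $W_0/(W_0\cap tW^+)$ and all $W_0/X_n$ with $n\leq n_0$ free. It therefore kills the torsion modules $X_n/X_{n_0}$. Now all factors of the filtration are free, and so is $W[1/f]$. $\Box$

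\subsection{A minimal counterexample}

{\em Until the end of this section, suppose that an admissible group $H$ has large $s$-cliques for a vector $s$ of a module $M$, and that $m(H)$ is least possible.}

Lemma \ref{ramsey}(1) lets us replace $H$ by subgroups of finite index. A polycyclic group has a torsion-free subgroup of finite index with nilpotent derived subgroup. So we may assume that $H$ has an abelian normal subgroup $A_*$, centralized by $H'$, with $H/A_*$ polycyclic of this kind. Then $N=A_*H'$ is nilpotent. Put $A=Z(N)\geq A_*$. Passing to further subgroups of finite index containing $N$, we arrange the following.

\begin{enumerate}
\item[(S1)] $H/N\cong\ZZ^d$, the group $N/A$ is polycyclic, and the elements of finite order in $H$ form a subgroup $T\leq A$.
\item[(S2)] All subgroups of finite index in $H$ span the same subalgebra of $\mathrm{End}_\QQ(V)$, where $V=A\otimes\QQ$.
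\end{enumerate}
For (S2), minimize the dimension of the span. We also note:
\begin{enumerate}
\item[(S3)] If $g\in N$ is central in $N$ modulo $T$, then a positive power of $g$ lies in $A$.
\end{enumerate}
Indeed $x\mapsto[g,x]$ is then a homomorphism $N/A\to T$, so it has finite image, and $[g^b,x]=[g,x]^b$.

Replacing $M$ by a simple quotient of $\ZZ Hs$, we assume that $M$ is simple. It is then a vector space over a prime field $k$. We have three further properties.

\begin{enumerate}
\item[(M1)] No subgroup of infinite index has large $s$-cliques.
\item[(M2)] If $H_1\lhd H$ has finite index, then $M$ is a semisimple $H_1$-module, and no infinite normal subgroup of $H_1$ fixes a nonzero vector.
\item[(M3)] If $k=\FF_p$, the $p$-part of $T$ acts trivially on $M$.
\end{enumerate}

Property (M1) is minimality. By Clifford's theorem, $M$ is a finite direct sum of $H$-conjugate simple $H_1$-modules. The vector $s$ has a nonzero projection to one of them. By Lemma \ref{ramsey}(1) and minimality, $H_1$ acts on that summand with finite kernel, and hence does so on every simple submodule. This gives (M2). Finally, the finite normal $p$-group $T[p^j]$ has a nonzero fixed vector in characteristic $p$, so it fixes all of $M$. This gives (M3).

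Let $\pi$ be the set of primes other than $\mathrm{char}\,k$ which occur as orders of elements of $T$. Let $\mu$ and $\mu_0$ be as in Lemma \ref{roots}.

\subsection{Valuations and ladders}

By a {\em valuation} we mean a function $v:M\to\RR\cup\{\infty\}$, together with a nonzero homomorphism $\chi:H\to\RR$, such that $v$ is invariant under $k^*$ and
$$v(0)=\infty,\quad v(s)=0,\quad v(x+y)\geq\min(v(x),v(y)),\quad v(hx)=v(x)+\chi(h).$$
Since $M$ is simple, $v(x)$ is finite for $x\neq0$. For $c>0$ put
$$K_c=\{g\in\ker\chi:\ v(gs-s)\geq c\}.$$
These are subgroups, and they decrease as $c$ increases.

An $s$-clique of size $n$ is a {\em ladder} if $\chi(h_{ij})=c_j$ depends only on $j$, with $c_2>\dots>c_n$. Its {\em gaps} are the numbers $c_j-c_l$ for $2\leq j<l\leq n$. For $i<j<l$ put $g_{ijl}=h_{il}^{-1}h_{jl}$ and $u_{ijl}=h_{il}^{-1}h_{ij}$. Then
\begin{equation}\label{rung}
(1-g_{ijl})s=u_{ijl}s,\qquad\chi(g_{ijl})=0,\qquad\chi(u_{ijl})=c_j-c_l.
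\end{equation}
Call $v$ {\em fine} if, for every $\epsilon>0$, there are arbitrarily large ladders with all gaps less than $\epsilon$. Call it {\em coarse} if, for every $C$, there are arbitrarily large ladders with all gaps greater than $C$.

\begin{lemma}\label{ladders}
Every valuation is fine or coarse.
\end{lemma}

$Proof:$ In an $s$-clique, the minimum of $\chi(h_{ij}),\chi(h_{jl}),\chi(h_{il})$ is attained at least twice. Color the triple $i<j<l$ according to which of these values, if any, exceeds the other two. Ramsey's theorem gives arbitrarily large monochromatic cliques of one fixed color.

If the three values are always equal, the clique can be translated into $\ker\chi$, contrary to (M1). If $\chi(h_{il})$ is always the largest, the triples $123$, $234$ and $134$ give
$$\chi(h_{13})>\chi(h_{23})=\chi(h_{34})=\chi(h_{13}),$$
which is absurd. The other two colors give ladders and reversed ladders. So there are ladders of every size.

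If $v$ is not fine, there are $\epsilon$ and $n_0$ such that every ladder of size $n_0$ has a gap at least $\epsilon$. Then $c_j-c_{j+n_0}\geq\epsilon$ in every ladder. Restricting to widely spaced indices shows that $v$ is coarse. $\Box$

\smallskip
The function $c\mapsto m(K_c)$ is monotone and takes finitely many values. Choose an interval $I$ on which it is constant, of the form $(0,\epsilon)$ if $v$ is fine and $(C,\infty)$ otherwise. The groups $K_c$ with $c\in I$ are commensurable with one another.

\begin{lemma}\label{comm}
Some normal subgroup $H_1$ of finite index in $H$ commensurates the groups $K_c$, $c\in I$.
\end{lemma}

$Proof:$ Take a ladder of size $n$ with all gaps in $I$, translated so that $h_{1n}=1$. Then $c_n=0$, and by \eqref{rung} the elements $g_i=h_{in}$ all lie in $K_{c_{n-1}}$. Let $L$ be the normal core of $K_{c_2}$ in $K_{c_{n-1}}$; it has finite index. For $g\in L$ and $i<n$ we have
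$$v(gg_is-g_is)=v(g_i^{-1}gg_is-s)\geq c_2.$$
Let $2\leq i<j<n$ and $h=h_{ij}$. Since $hs=g_is-g_js$, we get $v(ghs-hs)\geq c_2$ for all $g\in L$. That is,
$$h^{-1}Lh\leq K_{c_2-c_j}.$$
As $c_2-c_j\in I$, these two groups have the same value of $m$, so the index is finite. Thus $h$ commensurates $L$. The commensurator therefore contains an $s$-clique of size $n-2$. Since $n$ is arbitrary, it has finite index by (M1). Let $H_1$ be its normal core. $\Box$

\smallskip
Suppose that $U$ is a minimal nonzero $H$-invariant subspace of $V$. We attach some notation to it. Since $H$ acts through $\ZZ^d$, we can identify $U$ with a number field $E$ on which $H$ acts by multiplication, through a homomorphism $\lambda:H\to E^*$ with finitely generated image. By (S2), the image of any subgroup of finite index spans $E$.

Take an element of $A$ whose image in $V$ is a nonzero vector of $U$. Its normal closure is a cyclic, hence Noetherian, $\ZZ[\ZZ^d]$-module, so its torsion subgroup has finite exponent $b$. The $b$-th powers in this normal closure form a torsion-free normal subgroup $P$ of $H$. We identify $P$ with its image in $E$, a nonzero cyclic $\ZZ[\lambda(H)]$-module. A {\em lattice} is a finitely generated subgroup of $P$ which spans $E$.

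\begin{lemma}\label{nofix}
If $B\leq A$ spans a nonzero $H$-invariant subspace of $V$, then $B$ fixes no nonzero vector of $M$.
\end{lemma}

$Proof:$ Suppose that it does. Choose $U$ inside the span of $B$, so that $B$ contains a lattice. The vectors fixed by some lattice form a nonzero submodule, which must be $M$.

Let $\widehat P$ be the closure of $P$ in the finite adeles of $E$. It is an open subgroup, and the lattices form a neighborhood basis of zero for the induced topology on $P$. So the action of $P$ extends to an action of $\widehat P$ with open stabilizers. Write $[a]$ for the operator given by $a\in\widehat P$. Then $h[a]h^{-1}=[\lambda(h)a]$.

Let $\Sigma$ be the finite set of finite places $w$ at which $|\lambda|_w$ is not identically $1$. For $w\in\Sigma$, every open $\lambda(H)$-invariant subgroup of the finite adeles contains the completion $E_w$, because it contains a ball of $E_w$ and arbitrarily large dilates of that ball. If all these $E_w$ fixed $s$, then $s$ would be fixed by
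$$\prod_{w\in\Sigma}E_w\times\prod_{w\notin\Sigma}b\,\mathcal O_w$$
for some integer $b\geq1$. This group is $\lambda(H)$-invariant, so it meets $P$ in an infinite normal subgroup of $H$, contrary to (M2). Hence some $E_w$ with $w\in\Sigma$ moves $s$. By simplicity it fixes no nonzero vector.

For $x\neq0$ define
$$v(x)=\min\{\log|a|_w:\ a\in E_w,\ [a]x\neq x\}-v_0,$$
with $v_0$ chosen so that $v(s)=0$. This is a valuation with $\chi=\log|\lambda|_w$. It is not fine, since $\chi(H)$ is discrete, so it is coarse. Fix $K=K_{c_0}$ with $c_0\in I$, and let $H_1$ be as in Lemma \ref{comm}. The vectors with finite $K$-orbit form an $H_1$-submodule $M_1$.

{\bf Claim:} $([a]-1)s\in M_1$ for all $a\in E_w$.

{\em Proof of the claim:} Let $X$ be a ball about $0$ in $E_w$ containing $a$, and let $X_0\subset X$ be a ball about $0$ which fixes $s$. Choose $c\geq c_0$ so large that $X$ fixes every $x$ with $v(x)\geq c$. The group $K_c\leq\ker\chi$ acts on the finite group $X/X_0$, and the kernel of this action has finite index in $K$. For $g$ in that kernel,
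$$g([a]-1)s=([\lambda(g)a]-1)gs=([\lambda(g)a]-1)s=([a]-1)s.$$
This proves the claim.

By (M2) we can write $M=M_1\oplus M_2$ as $H_1$-modules. Both summands are $E_w$-invariant, since the closure of $P\cap H_1$ contains $E_w$. By the claim, the $M_2$-component of $s$ is fixed by $E_w$, so it is zero. Thus $Ks$ is finite. But $v$ is coarse, so by \eqref{rung} the function $g\mapsto v(gs-s)$ takes infinitely many values on $K$. This is a contradiction. $\Box$

\begin{lemma}\label{key}
Let $v$ be a valuation with $\chi(N)=0$. There is a finite set $B\subset A$, spanning a nonzero $H$-invariant subspace of $V$, such that $v((b-1)s)>0$ for all $b\in B$.
\end{lemma}

$Proof:$ Let $H_1$ be as in Lemma \ref{comm}. Suppose first that $K_c\cap N$ has elements of infinite order for some $c\in I$. Among them choose $g$ whose image lies in the lowest possible term of the upper central series of $N/T$.

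For $x\in N\cap H_1$ there is $j\geq1$ with $xg^jx^{-1}\in K_c$. Then $[x,g^j]\in K_c\cap N$ lies in a lower term, so it belongs to $T$. In the torsion-free nilpotent group $N/T$, elements with commuting nontrivial powers commute. Hence $g$ is central in $N$ modulo $T$. By (S3), $K_c\cap A$ spans a nonzero subspace of $V$. This subspace is $H_1$-invariant, and therefore $H$-invariant by (S2). Any finite spanning set $B\subset K_c\cap A$ will do.

So assume that $K_c\cap N\leq T$ for all $c\in I$. We derive a contradiction.

\smallskip
{\bf Case 1: $v$ is fine.}
The group $K_+=\bigcup_{c>0}K_c$ meets $N$ inside $T$, so $K_+/(K_+\cap T)$ embeds in $\ZZ^d$. Hence $K_+=(K_+\cap T)K_\epsilon$ for some $\epsilon>0$. Write $x\equiv y$ if $v(x-y)\geq\epsilon$. For each $g\in K_+$ there is then $a\in T$ with $gs\equiv as$.

Take a ladder of size $n$ with all gaps less than $\epsilon$ and $h_{1n}=1$. Choose $a_i\in T$ with $h_{in}s\equiv a_is$ and $a_1=1$. Then $h_{ij}s\equiv(a_i-a_j)s$ for $i<j<n$. For $2\leq i<j<n$ we also have $h_{ij}=h_{1j}g_{1ij}$, where $g_{1ij}\in K_+$ and $\chi(h_{1j})>0$. As $T$ is normal, there is $b_{ij}\in T$ with $h_{ij}s\equiv b_{ij}h_{1j}s$. Thus
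$$(a_i-a_j)s\equiv b_{ij}(1-a_j)s,\qquad(1-a_2)s\equiv h_{12}s\not\equiv0.$$

The elements $r\in kT$ with $rs\equiv0$ form an ideal. By (M3) and Maschke's theorem, the quotient ring is a union of finite products of fields, so it has no nonzero nilpotents. It therefore has a homomorphism to $\bar k$ which does not kill $1-a_2$. The images $\alpha_i,\beta_{ij}\in\mu$ of $a_i,b_{ij}$ satisfy
$$\alpha_2\neq1,\qquad\alpha_i-\alpha_j=\beta_{ij}(1-\alpha_j)\quad(2\leq i<j<n).$$
Taking $i=2$ shows that $\alpha_j\neq1$. It follows that $\alpha_2,\dots,\alpha_{n-1}$ are distinct.

Let $3\leq j<n$, and suppose that $\alpha=\alpha_j$ is not in $\mu_0\cup\alpha_2\mu_0$. With $\beta=\beta_{2j}$ we have
$$\alpha_2-\alpha-\beta+\beta\alpha=0.$$
Here $\alpha_2$ and $\alpha$ lie in different cosets of $\mu_0$, and so do $\beta$ and $\beta\alpha$. By Lemma \ref{roots} the four terms cancel in pairs. The possibility $\alpha_2=\beta$, $\alpha=\beta\alpha$ would give $\alpha_2=1$. So $\alpha=-\beta$ and $\alpha_2=-\beta\alpha=\alpha^2$, which leaves at most two values for $\alpha$. We conclude that $n-3\leq2|\mu_0|+2$, although $n$ was arbitrary.

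\smallskip
{\bf Case 2: $v$ is not fine.}
Then $v$ is coarse. By the descending chain condition in $T$, we can choose $K=K_{c_0}$, with $c_0\in I$, such that $K\cap T$ fixes $s$.

{\bf Claim:} $K$ has a free abelian subgroup $F$ of finite index and of rank at most $d$, with the following property. For all $g\in F$ and $h\in H_1$ there is an integer $e\geq1$, nonzero in $k$, such that $g^e$ and $h$ commute on $M$.

{\em Proof of the claim:} The maximal divisible subgroup of $K\cap T$ lies in $H_1$ and depends only on the commensurability class of $K\cap T$. So it is normal in $H_1$, and it is trivial by (M2). Thus $K\cap N$ is finite and $K/(K\cap N)$ embeds in $\ZZ^d$. Hence $K$ has a free abelian subgroup $F$ of finite index, and $F\cap N=1$.

If $h\in H_1$ and $g\in F\cap h^{-1}Fh$, then $[h,g]\in F\cap N=1$. So each element of $H_1$ centralizes a subgroup of finite index in $F$. Shrinking $F$, we may assume that it centralizes a finitely generated subgroup of $N\cap H_1$ with the same Hirsch length as $N$. By uniqueness of roots it then centralizes $N/T$. We may also assume that $F$ centralizes the finitely many elements of prime order in $T$.

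Given $g\in F$ and $h\in H_1$, put $\kappa_j=[g^j,h]\in N$. Then $\kappa_{i+j}=g^i\kappa_jg^{-i}\kappa_i$, so $\kappa_j=\kappa_1^j$ modulo $T$. Some $\kappa_j$ with $j\geq1$ is trivial, whence $\kappa_1\in T$. If $k=\FF_p$, work modulo the $p$-part of $T$, as (M3) permits. Then $\kappa_1\in T[b]$ for a $\pi$-number $b$. An automorphism of a finite abelian $q$-group which fixes the elements of order $q$ has $q$-power order. So $g^a$ centralizes $T[b]$ for some $\pi$-number $a$. Now $\kappa_{ab}=\kappa_a^b=1$, and $e=ab$ proves the claim.

\smallskip
Elements of $kF$ commute with one another and do not decrease $v$. Hence, by the binomial theorem,
$$F_0=\{g\in F:\ v((g-1)^js)\to\infty\ \text{as}\ j\to\infty\}$$
is a subgroup. If $e\geq1$ is nonzero in $k$, then $X-1$ lies in the ideal $(X^e-1,(X-1)^j)$ of $k[X]$ for every $j$. Therefore
\begin{equation}\label{unip}
v((g^e-1)s)=v((g-1)s)\qquad(g\in F_0,\ e\neq0\text{ in }k).
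\end{equation}

We next find arbitrarily large ladders with all $g_{ijl}\in F_0$. Start with ladders whose gaps exceed $c_0$, so that $g_{ijl}\in K$. By Ramsey's theorem we may assume that all $h_{ij}$ lie in one coset of $H_1$, so that $u_{ijl}\in H_1$. Observe that $g_{ijr}g_{jlr}=g_{ilr}$ for $i<j<l<r$. Hence, if all $g_{ijl}$ have the same image in a finite quotient of a group containing them, that image is trivial. By Ramsey's theorem we may thus assume that all $g_{ijl}$ lie in $F$.

Let $g=g_{ijl}$, $u=u_{ijl}$ and $c=\chi(u)$. By the claim, choose $e$ so that $z=g^e-1$ commutes with $u$ on $M$. By \eqref{rung}, $(1-g)z^rs=uz^rs$ for all $r\geq0$. Since $z\in kF(1-g)$, induction on $r$ gives
\begin{equation}\label{grow}
v((g^e-1)^rs)\geq rc.
\end{equation}
In particular $g^e\in F_0$. The elements of $F$ with a positive power in $F_0$ form a group in which $F_0$ has finite index. One more application of Ramsey's theorem puts all $g_{ijl}$ in $F_0$.

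Let $g$ and $c$ be as above, for such a ladder. If $k=\QQ$, some positive power of $g$ lies in $K_{c+1}$, which has finite index in $K$. By \eqref{unip} this contradicts $v((g-1)s)=c$. If $k=\FF_p$, then \eqref{unip} and \eqref{grow} give
\begin{equation}\label{double}
v((g^p-1)s)=v((g^{ep}-1)s)=v((g^e-1)^ps)\geq2c.
\end{equation}
Let $n$ be the size of the ladder and $\Delta=c_2-c_n$. For $2<j<n$, one of $c_2-c_j$ and $c_j-c_n$ lies in $[\Delta/2,\Delta)$. So this interval contains at least $(n-3)/2$ distinct gaps. Choose an element $g_{1jl}$ for each of them, and list these elements by decreasing gap. By \eqref{rung}, none lies in the subgroup generated by its predecessors and $F\cap K_\Delta$. By \eqref{double}, their $p$-th powers lie in $F\cap K_\Delta$. Thus $F/(F\cap K_\Delta)$ contains an elementary abelian $p$-group of rank at least $(n-3)/2$. This gives $n\leq2d+3$, again a contradiction. $\Box$

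\subsection{Localization and specialization}

Put $R=\ZZ A$ if $k=\QQ$, and $R=\FF_pA$ if $k=\FF_p$. The group $H$ acts on $R$ by conjugation. Call an ideal of $R$ {\em dense} if it is finitely generated and kills no nonzero vector of $M$. Products and conjugates of dense ideals are dense. The geometric argument in the next proof is that of \cite{BS}.

\begin{lemma}\label{local}
There are a dense ideal $J$ and a finitely generated $\ZZ N$-submodule $W\subset M$ containing $s$, such that $M_\fq=W_\fq$ for every prime $\fq$ of $R$ which contains no conjugate of $J$. If $k=\FF_p$ and $V=0$, we can take $J=R$, so that $M=W$.
\end{lemma}

$Proof:$ If $d=0$, take $J=R$ and $W=M$. Otherwise write $\bar h$ for the image of $h$ in $\ZZ^d\subset\RR^d$. Let $\chi$ be a linear functional of Euclidean norm one on $\RR^d$, regarded as a homomorphism on $H$. Let $v(x)$ be the supremum of the numbers $c$ such that $x$ lies in the $k$-span of $\{hs:\chi(h)\geq c\}$.

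Either $v(s)>0$, or $v$ is a valuation and Lemma \ref{key} supplies a set $B$. Let $J_\chi$ be generated by an integer $n\geq1$ in the first case, and by the elements $n(b-1)$, $b\in B$, in the second. Here $n=1$ if $k=\FF_p$, and $n$ is chosen to clear denominators if $k=\QQ$. This ideal is dense, by Lemma \ref{nofix}, and
$$J_\chi s\subset\sum_{h\in X_\chi}Rhs$$
for a finite set $X_\chi\subset H$ on which $\chi$ is positive.

By compactness of the sphere there are $\chi_1,\dots,\chi_r$ and $\delta>0$ such that every functional of norm one is at least $\delta$ on some $X_{\chi_i}$. Let $J=\prod_iJ_{\chi_i}$. Given $g\in H\setminus N$, choose $i$ for the functional $-\langle\bar g,\cdot\rangle/|\bar g|$. For $h\in X_{\chi_i}$ we have
$$|\bar g+\bar h|^2\leq|\bar g|^2-2\delta|\bar g|+|\bar h|^2<|\bar g|^2,$$
provided that $|\bar g|$ exceeds a suitable constant $\rho>0$. Moreover $(gJg^{-1})gs\subset\sum_{h\in X_{\chi_i}}Rghs$.

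Let $W$ be the additive group generated by the vectors $gs$ with $|\bar g|\leq\rho$. It is a finitely generated $\ZZ N$-module. If $\fq$ contains no conjugate of $J$, induction on the integer $|\bar g|^2$ shows that every $gs$ lies in $W_\fq$. Finally, if $V=0$ then only the first case occurs, which gives the last assertion. $\Box$

\smallskip
Call a prime of $R$ {\em good} if it contains no conjugate of $J$. The {\em dimension} of a prime $\fq$ is the Krull dimension of $R/\fq$. We write $R_0$ for the subring generated by a finitely generated subgroup $A_0\leq A$ with $A/A_0$ torsion, and we enlarge $A_0$ when convenient. Since $R$ is integral over $R_0$, dimensions are bounded and are unchanged by contraction to $R_0$.

Let $\fa$ be the annihilator of $W$ in $R$. As $A$ is central in $N$ and $W$ is finitely generated, $W_\fq\neq0$ exactly when $\fq\supset\fa$. We record that
\begin{equation}\label{minp}
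\text{a prime minimal over $\fa$ contains no dense ideal.}
\end{equation}
Indeed, if a finitely generated ideal $\fb$ lies in such a prime, then $r\fb^n\subset\fa$ for some $n$ and some $r$ outside the prime. So $\fb^n$ kills $rW\neq0$.

Fix a prime $\fp\supset\fa$ of the largest possible dimension $e$. It is minimal over $\fa$, hence good, and $M_\fp\neq0$. Each conjugate $\fp'$ of $\fp$ is then good, with $W_{\fp'}=M_{\fp'}\neq0$. Therefore
\begin{equation}\label{conj}
\text{every conjugate of $\fp$ contains $\fa$.}
\end{equation}

\begin{lemma}\label{special}
Let $S=\ZZ$ if $k=\QQ$. If $k=\FF_p$ and $V\neq0$, let $S=\FF_pP$, with $P$ as defined before Lemma \ref{nofix}. Assume that $\fp\cap S=0$. Then there is $0\neq f\in S$ such that $\fm M\neq M$ for each maximal ideal $\fm$ of $S$ which contains no conjugate of $f$.
\end{lemma}

$Proof:$ We first check that $W_\fp\neq\fp W_\fp$. Otherwise, as $W$ is finitely generated over $\ZZ N$, we would have $W_\fp=\fb W_\fp$ for a finitely generated ideal $\fb\subset\fp$. A power of $\fb$ kills $W_\fp$, so this would force $W_\fp=0$.

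Put $D=R/\fp$. By Lemma \ref{free}, $(W/\fp W)[1/f_0]$ is a nonzero free $D[1/f_0]$-module for some $0\neq f_0\in D$. Let $S_0=\ZZ$ if $k=\QQ$, and otherwise let $S_0$ be the group algebra of a lattice over $\FF_p$. Put $r=\dim S_0$. Choose $R_0\supset S_0$ so that its image $D_0$ in $D$ contains $f_0$.

We use Noether normalization in the following form. If $D_1\supset S_0$ is a finitely generated domain, then after inverting a nonzero element of $S_0$ it becomes finite over a polynomial ring in $\dim D_1-r$ variables over the localized $S_0$.

By \eqref{minp}, primes containing $\fa+J$ have dimension less than $e$. By lying over, so do the finitely many primes $\fr$ of $R_0$ minimal over $(\fa+J)\cap R_0$. For each $\fr$, either choose a nonzero element of $\fr\cap S_0$ or, if there is none, apply normalization to $R_0/\fr$. The product $f_1\in S_0$ of the elements obtained has this property:
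\begin{quote}
$(*)$ If a prime $\fq\supset\fa+J$ meets $S_0$ in a maximal ideal not containing $f_1$, then $\fq$ has dimension less than $e-r$.
\end{quote}

Next apply normalization to $D_0[1/f_0]$. Since $S$ is integral over $S_0$, we get $0\neq f_2\in S_0$ such that $D[1/f_0f_2]$ is integral over a polynomial subring $S[1/f_2][y_1,\dots,y_{e-r}]$. Put $f=f_1f_2$, and let $\fm$ be as in the statement. Choose a prime of $D[1/f_0f_2]$ lying over the ideal generated by $\fm$ in this polynomial ring. Its preimage $\fq\supset\fp$ in $R$ has dimension $e-r$, meets $S$ in $\fm$, and satisfies $f_0\notin\fq/\fp$.

Each conjugate of $\fq$ contains $\fa$, by \eqref{conj}. It also has dimension $e-r$ and meets $S_0$ in a maximal ideal not containing $f_1$. By $(*)$ it does not contain $J$. So $\fq$ is good, and $M_\fq/\fq M_\fq=W_\fq/\fq W_\fq$. This is nonzero by the choice of $f_0$. Hence $\fm M\subset\fq M\neq M$. $\Box$

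\smallskip
The two claims in the next proof are analogues of theorems of Bergman \cite{Ber} and Roseblade \cite[Theorem E]{Ros} on finitely generated abelian groups.

\begin{lemma}\label{torsion}
The field $k$ is finite, and $N=T$.
\end{lemma}

$Proof:$ If $k=\QQ$, then $\fp\cap\ZZ=0$ by \eqref{minp}. Lemma \ref{special} then gives a prime number $q$ with $qM\neq M$, which is absurd. So $k=\FF_p$. Suppose that $V\neq0$, and choose $E$, $\lambda$, $P$ and $S=\FF_pP$ as before.

{\bf Claim 1:} $\fp\cap S=0$.

{\em Proof of the claim:} Suppose not. Let $S_0\subset R_0$ be the group algebra of a lattice. Since the domain $S$ is integral over $S_0$, every conjugate of $\fp$ meets $S_0$ nontrivially. By \eqref{conj} and the maximality of $e$, these conjugates contract to primes of $R_0$ minimal over $\fa\cap R_0$, and there are only finitely many of those. Taking a product, we find $0\neq f\in S_0$ all of whose conjugates lie in $\fp$. Let $Y\subset E\setminus\{0\}$ be the finite set of differences of distinct elements in the support of $f$.

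By \eqref{minp} and Lemma \ref{nofix}, no lattice maps to $\{1\}$ in $R/\fp$. So some element of $P$ has image transcendental over $\FF_p$. Choose a real valuation of the field $\mathrm{Frac}(R/\fp)$, in the usual sense, which is nonzero on this image. It induces a nonzero $\QQ$-linear map $\phi:E\to\RR$. Each conjugate of $f$ vanishes in this field, so two of its terms have equal valuation. Thus for each $h\in H$ there is $y\in Y$ with $\phi(\lambda(h)y)=0$.

Composing $\phi$ with a suitable $\QQ$-linear map $\RR\to\QQ$, we see that
$$\bigcap_{h\in H}\ \bigcup_{y\in Y}\{\psi\in\mathrm{Hom}_\QQ(E,\QQ):\ \psi(\lambda(h)y)=0\}$$
contains a nonzero element. This set is $H$-invariant. It is a finite union of proper subspaces, because the Zariski topology is Noetherian. A subgroup of finite index in $H$ therefore preserves a nonzero proper subspace of $\mathrm{Hom}_\QQ(E,\QQ)$. That is impossible, since the image of this subgroup under $\lambda$ spans $E$.

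{\bf Claim 2:} For each $0\neq f\in S$, some maximal ideal of finite index in $S$ contains no conjugate of $f$.

{\em Proof of the claim:} Infinitely many primes split completely in $E$. So there are a prime $q\neq p$ and an embedding $\iota:E\to\QQ_q$ with $\iota(\lambda(H))\subset\ZZ_q^*$ and $\iota(P)\subset\ZZ_q$. Choose $b$ such that $\iota$ is injective modulo $q^b$ on the support of $f$. The same then holds for every conjugate of $f$.

Let $\mu_1$ be the finite group given by Lemma \ref{roots} for the set $\{q\}$, and let $\zeta\in\bar\FF_p$ have order $q^b|\mu_1|$. The character $a\mapsto\zeta^{\iota(a)}$ sends the support of each conjugate of $f$ into distinct cosets of $\mu_1$. By Lemma \ref{roots}, the induced map $S\to\FF_p(\zeta)$ kills no conjugate of $f$. Its kernel is the required ideal.

\smallskip
The claims and Lemma \ref{special} give an ideal $\fm$ of finite index in $S$ with $\fm M\neq M$. For some $n\geq1$ it contains $a-1$ for every $a$ in the infinite normal subgroup $P^n$. The submodule $\sum_{a\in P^n}(a-1)M$ is then proper, hence zero. This contradicts (M2).

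So $V=0$, that is, $A=T$. By (S3) the nilpotent group $N/T$ has trivial center, and therefore $N=T$. $\Box$

\begin{theorem}\label{module}
Let $H$ be admissible, let $M$ be any $\ZZ H$-module and let $0\neq s\in M$. Then the $s$-cliques in $H$ have bounded size.
\end{theorem}

$Proof:$ Otherwise take a minimal counterexample as above. By Lemmas \ref{torsion} and \ref{local}, $H/T\cong\ZZ^d$ and $M$ is generated over $\FF_pT$ by finitely many vectors $w_1=s,w_2,\dots,w_r$. Let $t_1,\dots,t_d$ generate $H$ modulo $T$. For suitable $b$, the finite set $M_0=\sum_j\FF_pT[b]\,w_j$ contains all the vectors $t_i^{\pm1}w_j$. As $T[b]$ is normal, $M_0$ is invariant under $\langle t_1,\dots,t_d\rangle$. So $Hs\subset T(M_0\setminus\{0\})$.

By Lemma \ref{ramsey}(2), $T$ has large $s'$-cliques for some $s'\neq0$. Choose a homomorphism $\FF_pT\to\bar\FF_p$ which kills the annihilator of $s'$. It turns an $s'$-clique of size $n$ into elements $\zeta_{ij}\in\mu$ with $\zeta_{ij}+\zeta_{jl}=\zeta_{il}$. By Lemma \ref{roots}, the three terms of such an equation lie in one coset of $\mu_0$. So $\zeta_{12},\dots,\zeta_{1n}$ are distinct elements of a single coset, and $n\leq|\mu_0|+1$. This is a contradiction. $\Box$

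\section{Bounded Packing in Nilpotent-by-Admissible Groups}

We can now return to subgroups.

\begin{theorem}\label{general}
Let $G$ be a countable virtually solvable group and $N$ a nilpotent normal subgroup. If $H\leq G$ and $HN/N$ is admissible, then $H$ has bounded packing in $G$.
\end{theorem}

$Proof:$ Take the upper central series of $N$, followed by the preimage of the derived series of a solvable normal subgroup of finite index in $G/N$. This gives normal subgroups $1=G_0\leq\dots\leq G_r$ of $G$, where $G_r$ has finite index and each $G_{i+1}/G_i$ is abelian and centralized by $N$.

The group $H$ acts on $G_{i+1}/G_i$, and on its quotient modules, through the admissible group $HN/N$. By Theorem \ref{module} and Lemma \ref{reduce}, $HG_i/G_i$ has bounded packing in $HG_{i+1}/G_i$. By Lemma \ref{hw}(3), $HG_i$ has bounded packing in $HG_{i+1}$. Parts (1) and (2) of that lemma finish the proof. $\Box$

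\begin{theorem}\label{main}
Let $1\to N\to G\to Q\to 1$ be an exact sequence of countable groups. Assume that $N$ is nilpotent and that $Q$ is finitely generated, virtually polycyclic-by-metabelian and of finite rank. Then every subgroup of $G$ has bounded packing.
\end{theorem}

$Proof:$ By Lemma \ref{adm}, all subgroups of $Q$ are admissible. Apply Theorem \ref{general}. $\Box$

\begin{cor}\label{over}
A finitely generated, virtually polycyclic-by-metabelian group of finite rank has bounded packing in every countable virtually solvable group containing it.
\end{cor}

$Proof:$ Use Lemma \ref{adm} and take $N=1$ in Theorem \ref{general}. $\Box$

\begin{cor}
Let $G$ be finitely generated and solvable of derived length at most $3$. If $G/G''$ has finite rank, then every subgroup of $G$ has bounded packing.
\end{cor}

$Proof:$ Take $N=G''$ in Theorem \ref{main}. $\Box$

\section{Examples}

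\subsection{The rank condition}

\begin{theorem}\label{sharp}
Let $Q$ be finitely generated, virtually torsion-free and virtually polycyclic-by-metabelian. All subgroups of all countable nilpotent-by-$Q$ groups have bounded packing if and only if $Q$ has finite rank. If the rank is infinite, then $Q$ itself fails to have bounded packing in a finitely generated group $M\rtimes Q$ with $M$ abelian.
\end{theorem}

$Proof:$ By Theorem \ref{main}, only the last assertion needs proof. Choose a torsion-free subgroup $Q_1$ of finite index with $P=Q_1''$ polycyclic. Then $X=Q_1'/P$ is a Noetherian $\ZZ[Q_1/Q_1']$-module, so its torsion subgroup $X_0/P$ has finite exponent $b$.

Let $C$ be the centralizer of $P$ in $X_0$. It is torsion-free and nilpotent, and its $b$-th powers lie in the central subgroup $C\cap P$. So $C$ is abelian, and $x\mapsto x^b$ embeds it in $P$. The group $X_0/C$ is polycyclic, as in Lemma \ref{adm}. Hence $X_0$ is polycyclic and $X_0/P$ is finite. Since $Q$ has infinite rank, $X$ must therefore have infinite torsion-free rank.

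It follows that some subgroup $L\leq Q$ maps onto a free abelian group of countably infinite rank, that is, onto the multiplicative group $\QQ_{>0}$. We now use the construction of \cite[Proposition 5.1]{Sar}. Let $L$ act on $\QQ$ by multiplication, and put $M=\ZZ Q\otimes_{\ZZ L}\QQ$. This module is generated by $s=1\otimes1$, so $M\rtimes Q$ is finitely generated. The points $x_i=1\otimes i$ satisfy $x_j-x_i\in Ls$ for $i<j$. Lemma \ref{reduce} applies. $\Box$

\begin{rem}
Finite generation of $Q$ cannot simply be dropped from Theorem \ref{main}. The additive group $\QQ$ has rank one and maps onto $\bar\FF_p^*$. It then acts transitively on the nonzero elements of $\bar\FF_p$, so it does not have bounded packing in $\bar\FF_p\rtimes\QQ$.
\end{rem}

\subsection{Two further examples}

The first example shows that Theorem \ref{main} covers new groups, and that the separability argument of \cite{Sar} does not extend to them.

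\begin{prop}\label{nonsep}
The group $Q=BS(1,2)$ has a faithful infinite simple module $M$. The finitely generated group $G=M\rtimes Q$ is not virtually nilpotent-by-polycyclic, and $Q$ lies in no proper subgroup of finite index. Nevertheless all subgroups of $G$ have bounded packing.
\end{prop}

$Proof:$ Write $Q=A\rtimes\ZZ$ with $A=\ZZ[1/2]$. Identify $A/\ZZ$ with the group of roots of unity of $2$-power order in $\bar\FF_3$. The field they generate is a simple $\ZZ A$-module; let $M$ be the module induced from it to $Q$. Over $A$, it is a direct sum of simple modules with the distinct kernels $2^n\ZZ$, $n\in\ZZ$, and $Q/A$ permutes these summands simply transitively. So $M$ is simple and faithful.

Hence $Q$ is a maximal subgroup of infinite index. A nilpotent normal subgroup of $G$ centralizes the minimal normal subgroup $M$, so it lies in $M$; and $G/M$ is not virtually polycyclic. The last assertion is Theorem \ref{main}. $\Box$

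\smallskip
The second example shows that ``nilpotent'' cannot be weakened to ``locally nilpotent'' in Theorem \ref{main}, even for $Q=\ZZ^2$.

\begin{prop}
For each prime $p$ there is a finitely generated group $G$, having a metabelian normal subgroup of exponent dividing $p^2$ with quotient $\ZZ^2$, in which a finitely generated subgroup fails to have bounded packing.
\end{prop}

$Proof:$ Consider the space of all $\FF_p$-valued functions on the set of subsets of $\ZZ^2$. For $e\in\ZZ^2$, let $(y_e\phi)(X)$ be $\phi(X\cup\{e\})$ if $e\notin X$, and $0$ if $e\in X$. The operators $y_e$ commute and have square zero. So the operators $1-y_e$ and the translations define an action of $H=(\ZZ/p)\wr\ZZ^2$.

Let $s_j$ be the indicator function of the family of sets
$$\{(j_1,j),(j_2,j_1),(j_3,j_2),\dots\},\qquad j>j_1>j_2>\cdots.$$
Then $s_j=t^js_0$, where $t$ is translation by $(1,1)$, and $y_{(i,j)}s_j=s_i$ for $i<j$. Thus $s_j-s_i=(1-y_{(i,j)})t^js_0$, and $H$ has large $s_0$-cliques. Take $G=\ZZ Hs_0\rtimes H$ and apply Lemma \ref{reduce}. $\Box$

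\begin{thebibliography}{99}

\bibitem{Ber} G. M. Bergman, {\em The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. 157 (1971), 459--469.

\bibitem{BS} R. Bieri and R. Strebel, {\em Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem{Bro} C. J. B. Brookes, {\em Ideals in group rings of soluble groups of finite rank}, Math. Proc. Cambridge Philos. Soc. 97 (1985), 27--49.

\bibitem{GHT} K. Gy\H{o}ry, L. Hajdu and R. Tijdeman, {\em Representation of finite graphs as difference graphs of $S$-units, I}, arXiv:1408.5873.

\bibitem{Hall} P. Hall, {\em On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959), 595--622.

\bibitem{HW} G. C. Hruska and D. T. Wise, {\em Packing subgroups in relatively hyperbolic groups}, Geom. Topol. 13 (2009), 1945--1988.

\bibitem{LR} J. C. Lennox and D. J. S. Robinson, {\em The Theory of Infinite Soluble Groups}, Clarendon Press, Oxford, 2004.

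\bibitem{Ros} J. E. Roseblade, {\em Group rings of polycyclic groups}, J. Pure Appl. Algebra 3 (1973), 307--328.

\bibitem{Sar} P. Sardar, {\em Packing subgroups in solvable groups}, arXiv:1408.2311.

\bibitem{Sar2} P. Sardar, {\em Existence and non-existence of bounded packing in CAT(0) spaces and Gromov hyperbolic spaces}, arXiv:1510.07156.

\bibitem{Seg} D. Segal, {\em On the group rings of abelian minimax groups}, J. Algebra 237 (2001), 64--94.

\bibitem{Tus} A. V. Tushev, {\em Spectra of conjugated ideals in group algebras of abelian groups of finite rank and control theorems}, Glasgow Math. J. 38 (1996), 309--320.

\bibitem{WW} D. T. Wise and D. J. Woodhouse, {\em A cubical flat torus theorem and the bounded packing property}, arXiv:1510.00365.

\bibitem{Yang} W. Yang, {\em Separable subgroups have bounded packing}, Proc. Amer. Math. Soc. 139 (2011), 3217--3218.

\end{thebibliography}

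\end{document}
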